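\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{assumptions}[defn]{Assumptions}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{coroll}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}

\title{Degenerate rough Kolmogorov equations:\\ a necessary and sufficient condition for classical solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

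\begin{document}
\maketitle

\begin{abstract}
Bugini, Friz and Stannat constructed regular solutions of the rough Kolmogorov backward equation when the driver is weakly geometric and the diffusion matrix has a smooth square root. We remove both hypotheses. Without any ellipticity, we show that solvability is decided by one condition: the integrated diffusion matrix, corrected by the bracket of the driver, has to be non-decreasing in time. Under this condition the equation is well posed in H\"older spaces, with less regularity of the coefficients than before, if the bracket has finite variation or the transport fields do not depend on time. In all remaining cases it is well posed with an arbitrarily small loss, provided the rough coefficients have a larger, still dimension-free, number of derivatives. If the condition fails, there is a terminal time at which a generic datum has no regular solution on any interval. For smooth coefficients this is true even of a generic smooth datum.
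\end{abstract}

\tableofcontents

\section{Introduction}
Consider the terminal value problem on $\R^d$
\begin{equation}\label{eq:RPDE}
-du_t=L_tu_t\,dt+\Gamma_tu_t\,d\bW_t,\qquad u_T=g,
\end{equation}
where $\bW=(W,\WW)$ is an $\alpha$-H\"older rough path in $\R^n$, $\alpha\in(\frac13,\frac12]$, and
\[
L_t=\tfrac12a_t:D^2+b_t\cdot\nabla+c_t,\qquad \Gamma_{\mu,t}=\beta_{\mu,t}\cdot\nabla+\gamma_{\mu,t},\quad \mu=1,\dots,n.
\]
By the main theorem of Bugini, Friz and Stannat \cite[Theorem 4.5]{BFS}, this problem has a unique regular solution, bounded in $C^\lambda_b$ with $\lambda>1/\alpha$. The equation may be degenerate, and the number of derivatives required of the coefficients does not depend on $d$. Their theorem has two structural hypotheses: $\bW$ is weakly geometric, and $a=\sigma\sigma^\top$ with $\sigma\in C^\lambda_b$.

In this paper $\bW$ is an arbitrary rough path and $a$ an arbitrary symmetric matrix field. Let $[\bW]$ be the bracket of $\bW$. In general it is only $2\alpha$-H\"older continuous, and it may have infinite variation. Put
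\begin{equation}\label{eq:A}
A_{s,t}(x):=\int_s^ta_r(x)\,dr-\int_s^t\beta_{\mu,r}(x)\otimes\beta_{\nu,r}(x)\,d[\bW]^{\mu\nu}_r .
\end{equation}
We call the equation \emph{parabolic} if
\begin{equation}\tag{P}
A_{s,t}(x)\ \text{is positive semidefinite for all }0\le s\le t\le T\text{ and }x\in\R^d.
\end{equation}
No strict positivity is required, so $A$ may have variable rank or vanish altogether. Our main result, Theorem \ref{thm:main}, has two halves. Under (P), problem \eqref{eq:RPDE} is well posed in H\"older spaces. Without (P), existence itself fails for generic data. In particular, for smooth coefficients and every rough path,
\begin{center}
\emph{\eqref{eq:RPDE} is solvable for all terminal times and all $g\in C_b^\infty$ if and only if \textup{(P)} holds.}
\end{center}
The same equivalence holds at finite, dimension-free regularity (Corollary \ref{cor:iff}).

\medskip
\textbf{Why drop the two hypotheses?} Three examples show what is gained.

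1. The drivers arising in filtering, in models with common noise and in volatility modelling are It\^o lifts of martingales $M$, for which $[\bW]=\langle M\rangle$. For Brownian motion (P) reads $a\ge\beta\beta^\top$, the degenerate stochastic parabolicity condition. The difference $a-\beta\beta^\top$ need not come with a factorization, and in general $\langle M\rangle$ need not be absolutely continuous.

2. Every symmetric $2\alpha$-H\"older path is a bracket. Let $d=n=1$, let $\beta\not\equiv0$ be independent of time, and let $F$ be a non-constant, singular, increasing $2\alpha$-H\"older function. If $[\bW]=-F$, the problem is well posed for every $a\ge0$. If $[\bW]=F$, or if $[\bW]$ has infinite variation, no choice of $a$ makes it solvable for all terminal times and data.

3. The result is new for geometric drivers too. The quartic $q=x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2+x_4^4-4x_1x_2x_3x_4$ is non-negative but is not a sum of squares of polynomials \cite{CL}. If $a=q\,\Id$ near the origin, then $a\ne\sigma\sigma^\top$ for every $\sigma\in C^2$, since otherwise the quadratic Taylor terms of $\sigma$ would give such a sum (cf.\ \cite{BBCP}).

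\medskip
\textbf{Previously on the rough Kolmogorov equation.} Regular solutions were obtained through Feynman--Kac formulas in \cite{DFS} and, under weaker assumptions, in \cite{BFS}. The existence result of \cite{BFS} was extended in \cite[Appendix B.3]{BFLZ} to drivers with a $C^1$ bracket, for equations generated by a given rough SDE. The energy method of \cite{HH,HN} treats uniformly elliptic equations with geometric drivers, and \cite[Remark 2.4]{HH} notes that an It\^o driver calls for a parabolicity assumption. Uniformly elliptic equations with a first order Young term are studied in \cite{BCLL}. Degenerate equations without a square root go back to Oleinik \cite{OR,SV}; see \cite{GGK} for It\^o SPDEs, and \cite{BV} for the sharpness of stochastic parabolicity in examples with constant coefficients. Compared with \cite{BFS,BFLZ},
\begin{itemize}
\item the bracket is arbitrary, and $a$ need not be factorized;
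\item the sufficient condition is shown to be necessary, in the strong form of non-existence;
\item in the setting of those papers, $\beta,\gamma$ need only be $C^\kappa_b$ with $\kappa>\lambda+1/\alpha-1$, every $\lambda>1/\alpha$ is allowed, and $a,b,c$ need only be measurable in time.
\end{itemize}
One case is not settled at this regularity. If the bracket has infinite variation and $\beta$ also depends on time, our general existence result asks for more derivatives of $\beta,\gamma$, and it loses an arbitrarily small amount of regularity.

The proofs are analytic and borrow several known ideas. Remainders are estimated by the method of Davie \cite{Da} and of unbounded rough drivers \cite{BG,DGHT}. Derivatives are estimated by Bernstein's method with Oleinik's inequality, and fractional regularity is obtained by varying a mollification parameter, as in \cite{BS}. The non-existence result is a rough analogue of the Lax--Mizohata theorem \cite{La,Mi}.

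\medskip
\textbf{Content of the paper.} Section \ref{sec:comp} contains the assumptions and the notion of solution. Section \ref{sec:approx} approximates \eqref{eq:RPDE} by classical parabolic equations and proves uniform estimates. The main theorem is stated and proved in Section \ref{sec:main}, with non-existence in Section \ref{sec:non}.

\medskip
\textbf{Frequently used notation.} Repeated indices are summed, $a:X=\operatorname{tr}(aX)$ and $a(\xi,\zeta)=\xi^\top a\zeta$. For times $s\le r\le t$ we always write $\tau=t-s$, $W_{s,t}=W_t-W_s$ and $\delta X_{s,r,t}=X_{s,t}-X_{s,r}-X_{r,t}$. The supremum norm is $|\cdot|_0$. For $\kappa>0$, $|\cdot|_\kappa$ is the norm of $C_b^\kappa$, the space of functions with $\lceil\kappa\rceil-1$ bounded derivatives, the last one H\"older of order $\kappa+1-\lceil\kappa\rceil\in(0,1]$. For a differential operator $\cB$, $|\cB|_\kappa$ is the sum of the norms of its coefficients.

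Fix a real Schwartz function whose Fourier transform equals $1$ near $0$. For $\e\in(0,1]$, let $f^\e=S_\e f$ be the convolution of $f$ with its rescaling to length $\e$. For $0\le\kappa\le\kappa'$,
\begin{equation}\label{eq:moll}
|f^\e|_{\kappa'}\lesssim\e^{\kappa-\kappa'}|f|_\kappa,\qquad |f-f^\e|_\kappa+\e|\partial_\e f^\e|_\kappa\lesssim\e^{\kappa'-\kappa}|f|_{\kappa'} .
\end{equation}
The operator $\cB^\e$ is obtained by mollifying the coefficients of $\cB$. Implicit constants may depend on the data in Assumptions \ref{ass}, but never on a mesh size or a mollification parameter.

\section{A compendium on non-geometric drivers}\label{sec:comp}
A rough path satisfies $|W_{s,t}|\lesssim\tau^\alpha$, $|\WW_{s,t}|\lesssim\tau^{2\alpha}$ and $\delta\WW_{s,r,t}=W_{s,r}\otimes W_{r,t}$; see \cite{FH}. Its bracket $[\bW]_{s,t}=W_{s,t}\otimes W_{s,t}-2\operatorname{Sym}\WW_{s,t}$ is the increment of a path. With $\tilde\WW:=\WW+\frac12[\bW]$, the pair $(W,\tilde\WW)$ is a weakly geometric rough path.

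\begin{assumptions}\label{ass}
Let $\lambda>1/\alpha$, $\eta\in(0,\alpha]$ and $1<\theta<\min\{\alpha+2\eta,\lambda\alpha\}$. Put $\ell:=\theta/\alpha$, so that $2<\ell<\min\{\lambda,3\}$.
\begin{itemize}
\item[(a)] The functions $a=a^\top$, $b$, $c$ are Borel, and $\sup_t|L_t|_\lambda<\infty$.
\item[(b$_\lambda$)] There are first order operators $\Gamma'_{\mu\nu,t}$ such that, uniformly in $s\le t$,
\begin{gather*}
|\Gamma_t|_{\lambda+\ell-1}+|\Gamma'_t|_{\lambda+\ell-2}\lesssim1,\qquad |\Gamma_t-\Gamma_s|_{\lambda+1}+|\Gamma'_t-\Gamma'_s|_\lambda\lesssim\tau^\eta,\\
|\Gamma_{\mu,t}-\Gamma_{\mu,s}-\Gamma'_{\mu\nu,s}W^\nu_{s,t}|_\lambda\lesssim\tau^{2\eta}.
\end{gather*}
\end{itemize}
The coefficients are called \emph{smooth} if this holds for all large $\lambda$.
\end{assumptions}

These assumptions are in force throughout. They remain valid if $\theta>1$ is decreased. For time-independent $\Gamma$, condition (b$_\lambda$) just says $\beta,\gamma\in C_b^{\lambda+\ell-1}$.

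Write $A_{s,t}=\int_s^ta_r\,dr+Q_{s,t}$. As $2\alpha+\eta>1$, the term $Q$ is a Young integral in $C_b^{\lambda+1}$, and
\begin{equation}\label{eq:Q}
|Q_{s,t}|_{\lambda+1}\lesssim\tau^{2\alpha},\qquad \big|Q_{s,t}+\beta_{\mu,t}\otimes\beta_{\nu,t}[\bW]^{\mu\nu}_{s,t}\big|_{\lambda+1}\lesssim\tau^{2\alpha+\eta}.
\end{equation}
The sharpest estimates will use the condition
\begin{equation}\tag{V}
\sup\Big\{\sum_i|A_{t_i,t_{i+1}}|_\lambda:\ (t_i)\text{ a partition of }[0,T]\Big\}<\infty .
\end{equation}

\begin{prop}\label{prop:V}
Condition \textup{(V)} holds if $[\bW]$ has finite variation. It follows from \textup{(P)}, for any bracket, if the fields $\beta_{\mu,t}$ span a finite-dimensional space, in particular if they do not depend on $t$.
\end{prop}
\begin{proof}
In the first case $|Q_{s,t}|_\lambda$ is bounded by a multiple of the variation of $[\bW]$ on $[s,t]$. In the second case all $Q_{s,t}$ lie in one finite-dimensional space. Hence there are finitely many points $y_k$ with
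\[
|Q_{s,t}|_\lambda\lesssim\sum_k|Q_{s,t}(y_k)|\lesssim\tau+\sum_k\operatorname{tr}A_{s,t}(y_k),
\]
where the last step uses (P). The right-hand side is additive in $(s,t)$.
\end{proof}

Put $\Pi_{\mu\nu,t}:=\Gamma_{\mu,t}\Gamma_{\nu,t}-\Gamma'_{\mu\nu,t}$ and
\[
G^1_{s,t}:=\Gamma_{\mu,t}W^\mu_{s,t},\qquad G^2_{s,t}:=\Pi_{\mu\nu,t}\WW^{\mu\nu}_{s,t}+\int_s^tL_r\,dr,\qquad G:=G^1+G^2 .
\]
Then $|G^k_{s,t}|_\lambda\lesssim\tau^{k\alpha}$. By Chen's relation, the defect $\mathsf D_{s,r,t}:=\delta G_{s,r,t}-G^1_{s,r}G^1_{r,t}$ equals
\begin{equation}\label{eq:defect}
(\Gamma_{\mu,t}-\Gamma_{\mu,r}-\Gamma'_{\mu\nu,t}W^\nu_{r,t})W^\mu_{s,r}+(\Pi_{\mu\nu,t}-\Pi_{\mu\nu,r})\WW^{\mu\nu}_{s,r}+(\Gamma_{\mu,t}-\Gamma_{\mu,r})\Gamma_{\nu,t}W^\mu_{s,r}W^\nu_{r,t}.
\end{equation}
In the norm $|\cdot|_\lambda$, the first term is a first order operator of size $\tau^{\alpha+2\eta}$. The other two are second order operators of size $\tau^{2\alpha+\eta}$.

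\begin{defn}\label{def:sol}
For a function $u$ on $[t_0,t_1]\times\R^d$ set
\[
u^\flat_{s,t}=u_s-u_t,\qquad u^\sharp_{s,t}=u^\flat_{s,t}-G^1_{s,t}u_t,\qquad u^\natural_{s,t}=u^\flat_{s,t}-G_{s,t}u_t .
\]
We call $u$ a \emph{regular solution} with terminal value $g=u_{t_1}$ if, for some $\vartheta\in(1,\theta]$,
\[
\|u\|_{(\vartheta)}:=\sup_t|u_t|_{\vartheta/\alpha}+\sup_{s<t}\tau^{-\vartheta}|u^\natural_{s,t}|_0<\infty .
\]
\end{defn}

\begin{lemma}\label{lem:time}
A regular solution satisfies $|u^\flat_{s,t}|_2\lesssim\tau^{\vartheta-2\alpha}\|u\|_{(\vartheta)}$ and $|u^\sharp_{s,t}|_1\lesssim\tau^{\vartheta-\alpha}\|u\|_{(\vartheta)}$.
\end{lemma}
\begin{proof}
We may assume $\tau\le1$. With $\e=\tau^\alpha$, write
\[
u^\flat=(1-S_\e)(u_s-u_t)+S_\e(Gu_t+u^\natural),\qquad u^\sharp=(1-S_\e)(u_s-u_t-G^1u_t)+S_\e(G^2u_t+u^\natural).
\]
Apply \eqref{eq:moll}, using $|G^ku_t|_{\vartheta/\alpha-k}\lesssim\e^k\|u\|_{(\vartheta)}$ and $|u^\natural|_0\le\e^{\vartheta/\alpha}\|u\|_{(\vartheta)}$.
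\end{proof}

\begin{rmk}
Such a $u$ is a solution in the sense of \cite[Definition 4.1]{BFS}. Indeed, replacing $L_ru_t$ by $L_ru_r$ under the integral changes $u^\natural$ by $O(\tau^\vartheta)$. Condition ii) there holds with $\alpha'=\vartheta-2\alpha$ and $\alpha''=\alpha$, by Lemma \ref{lem:time} and the identity
\[
\Gamma_{\mu,t}u_t-\Gamma_{\mu,s}u_s+\Pi_{\mu\nu,t}u_tW^\nu_{s,t}=-\Gamma_{\mu,t}u^\sharp_{s,t}+(\Gamma_{\mu,t}-\Gamma_{\mu,s})u^\flat_{s,t}+(\Gamma_{\mu,t}-\Gamma_{\mu,s}-\Gamma'_{\mu\nu,t}W^\nu_{s,t})u_t.
\]
Conversely, the solutions in the uniqueness class of \cite[Theorem 4.12]{BFS} are regular in our sense, by \cite[Proposition 4.2]{BFS}.
\end{rmk}

Finally we isolate $A$ in the operator $G$. Define the \emph{first order} operators
\[
Y_{s,t}:=-\Gamma'_{\mu\nu,t}\WW^{\mu\nu}_{s,t}-\tfrac12\big(\Gamma_{\mu,t}\Gamma_{\nu,t}-\beta_{\mu,t}\otimes\beta_{\nu,t}:D^2\big)[\bW]^{\mu\nu}_{s,t},\qquad Z_{s,t}:=\int_s^t(b_r\cdot\nabla+c_r)\,dr .
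\]
By \eqref{eq:Q}, up to an operator of norm $O(\tau^\theta)$,
\begin{equation}\label{eq:dec}
G_{s,t}\simeq\Gamma_{\mu,t}W^\mu_{s,t}+\Gamma_{\mu,t}\Gamma_{\nu,t}\tilde\WW^{\mu\nu}_{s,t}+Y_{s,t}+Z_{s,t}+\tfrac12A_{s,t}:D^2 .
\end{equation}
The computation behind \eqref{eq:defect} also gives
\begin{equation}\label{eq:Y}
|Y_{s,t}|_{\lambda+\ell-2}\lesssim\tau^{2\alpha},\qquad|\delta(G^1+Y)_{s,r,t}|_\lambda\lesssim\tau^\theta .
\end{equation}

\section{Approximation by classical equations}\label{sec:approx}
We extend the data beyond $T$ by stopping $\bW,\Gamma,\Gamma'$ at $T$ and setting $L_t=0$. Then $G_{s,t}=0$ for $s\ge T$, and Assumptions \ref{ass}, (P) and (V) are preserved.

A \emph{grid} is a finite sequence $t_i=t_0+ih$ in $[0,T+1]$, with mesh $h\le1$. On each step $[t_i,t_{i+1}]$ we choose a piecewise linear path $w$, depending only on that step, such that
\[
|\dot w|\lesssim h^{\alpha-1},\qquad w_{t_i,t_{i+1}}=W_{t_i,t_{i+1}},\qquad\int_{t_i}^{t_{i+1}}w_{t_i,r}\otimes dw_r=\tilde\WW_{t_i,t_{i+1}}.
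\]
A segment followed by one square loop in each coordinate plane will do.

\subsection{A rough Gronwall lemma}
Let $\mathbb V$ be a Euclidean space and $\mathcal T=C_b^\infty(\R^d;\mathbb V)$. For grid points $s\le t$, let $K_{\mu,t}$ and $H_{s,t}$ be differential operators on $\mathcal T$ with $C_b^\infty$ coefficients, of order at most one and two respectively. Put
\[
\cK^1_{s,t}=K_{\mu,t}W^\mu_{s,t},\qquad\cK^2_{s,t}=K_{\mu,t}K_{\nu,t}\tilde\WW^{\mu\nu}_{s,t}+H_{s,t},\qquad\cK=\cK^1+\cK^2,
\]
and assume that
\begin{equation}\label{eq:K}
|K_t|_{\ell-1}\le M,\quad|K_t-K_s|_1\le M\tau^\eta,\quad|H_{s,t}|_{\ell-2}\le M\tau^{2\alpha},\quad|\delta(\cK^1+H)_{s,r,t}|_0\le M\tau^\theta .
\end{equation}
Let $\rho_r,\cD_r$ be linear functionals on $\mathcal T$ such that $\rho_r(\phi)$ is absolutely continuous in $r$ and, on each step,
\begin{equation}\label{eq:rho}
\partial_r\rho_r(\phi)=\rho_r(K_{\mu,t_{i+1}}\phi)\,\dot w^\mu_r+h^{-1}\rho_r(H_{t_i,t_{i+1}}\phi)+\cD_r(\phi).
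\end{equation}
Constants in this subsection may depend on $M$ and $\dim\mathbb V$.

\begin{lemma}\label{lem:sew}
There is $\tau_*>0$ with the following property. Let $s<t$ be grid points with $\tau\le\tau_*$, and suppose that $|\rho_r(\phi)|\le\bar\rho|\phi|_0$ and $|\cD_r(\phi)|\le m_r|\phi|_2$ on $[s,t]$. Then $R_{s,t}(\phi):=\rho_t(\phi)-\rho_s(\phi+\cK_{s,t}\phi)-\int_s^t\cD_r(\phi)\,dr$ satisfies
\[
\|R_{s,t}\|:=\sup_{|\phi|_\ell\le1}|R_{s,t}(\phi)|\lesssim\Omega_{s,t}:=\bar\rho\,\tau^\theta+\tau^{\theta-2\alpha}\int_s^tm_r\,dr .
\]
\end{lemma}
\begin{proof}
\emph{One step.} Let $\tau=h$, $r\in[s,t]$, $\e=h^\alpha$ and $K_\mu=K_{\mu,t}$. Split $\psi=(\psi-\psi^\e)+\psi^\e$. Estimate the first part using $\bar\rho$, and insert the second in \eqref{eq:rho}. By \eqref{eq:moll},
\[
|(\rho_r-\rho_s)(\psi)|\lesssim h^{-2\alpha}\Omega_{s,t}|\psi|_{\ell-2}.
\]
Repeating the splitting, and applying this bound to $K_\mu\psi^\e$, we get
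\[
|(\rho_r-\rho_s)(\psi)-\rho_s(K_\mu\psi)w^\mu_{s,r}|\lesssim h^{-\alpha}\Omega_{s,t}|\psi|_{\ell-1}.
\]
The claim follows, since by \eqref{eq:rho} and the choice of $w$,
\[
R_{s,t}(\phi)=\int_s^t\big[(\rho_r-\rho_s)(K_\nu\phi)-\rho_s(K_\mu K_\nu\phi)w^\mu_{s,r}\big]dw^\nu_r+\frac1h\int_s^t(\rho_r-\rho_s)(H_{s,t}\phi)\,dr .
\]

\emph{Several steps.} Choose a grid point $r$ with $r-s,\,t-r\le\frac23\tau$. Then $\Omega_{s,r}+\Omega_{r,t}\le q\,\Omega_{s,t}$ with $q=(2/3)^{\theta-1}<1$. We have
\[
\delta R_{s,r,t}(\phi)=\big[(\rho_r-\rho_s)(\cK^1_{r,t}\phi)-\rho_s(\cK^1_{s,r}\cK^1_{r,t}\phi)\big]+(\rho_r-\rho_s)(\cK^2_{r,t}\phi)-\rho_s\big((\delta\cK_{s,r,t}-\cK^1_{s,r}\cK^1_{r,t})\phi\big).
\]
As in \eqref{eq:defect}, Chen's relation and \eqref{eq:K} bound the last term by $C\bar\rho\tau^\theta|\phi|_2$. For the others, split test functions at the scale $\e=\Lambda\tau^\alpha\le1$, where $\Lambda\ge1$. Use the definition of $R_{s,r}$ on the mollified part. This gives
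\begin{align*}
|(\rho_r-\rho_s)(\psi)|&\le\tau^{-2\alpha}\big(C_\Lambda\Omega_{s,t}+C\Lambda^{-2}\|R_{s,r}\|\big)|\psi|_{\ell-2},\\
|(\rho_r-\rho_s)(\psi)-\rho_s(\cK^1_{s,r}\psi)|&\le\tau^{-\alpha}\big(C_\Lambda\Omega_{s,t}+C\Lambda^{-1}\|R_{s,r}\|\big)|\psi|_{\ell-1},
\end{align*}
with $C$ independent of $\Lambda$. Since $|\cK^k_{r,t}\phi|_{\ell-k}\lesssim\tau^{k\alpha}|\phi|_\ell$, we conclude that
\[
\|R_{s,t}\|\le(1+C\Lambda^{-1})\|R_{s,r}\|+\|R_{r,t}\|+C_\Lambda\Omega_{s,t}.
\]
Fix $\Lambda$ with $(1+C\Lambda^{-1})q<1$ and put $\tau_*=\Lambda^{-1/\alpha}$. The lemma follows by induction on the number of steps.
\end{proof}

\begin{coroll}\label{cor:gron}
Suppose that for a constant $\mathbf 1\in\mathbb V$ the function $E_r:=\rho_r(\mathbf 1)$ satisfies $|\rho_r(\phi)|\le ME_r|\phi|_0$. Let $h$ be small enough.
\begin{enumerate}
\item If $\cD=0$, then $\sup E$ is bounded by a constant times the initial value of $E$.
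\item Let $e_r,q_r\ge0$ be integrable, with $\int q\le M$ over the whole grid and $\int q\le Mh^{2\alpha}$ over each step. If
\[
|\cD_r(\phi)|\le M(q_rE_r+e_r)|\phi|_2,\qquad\cD_r(\mathbf 1)\ge\tfrac12e_r-Mq_rE_r,
\]
then $\sup E$ is bounded by a constant times the final value of $E$.
\end{enumerate}
\end{coroll}
\begin{proof}
Let $s<t$ be grid points with $\tau\le\tau_*$, and let $\bar E=\sup_{[s,t]}E$. Use Lemma \ref{lem:sew} between grid points and \eqref{eq:rho} on incomplete steps. For $s\le r\le r'\le t$ we obtain
\[
\Big|E_{r'}-E_r-\int_r^{r'}\cD(\mathbf 1)\Big|\lesssim\tau^\alpha\bar E+\tau^{\theta-2\alpha}\int_s^t(q\bar E+e),
\]
with $q=e=0$ in the first case. In that case $\bar E\le2E_s$ for small $\tau$. In the second case, if $\tau$ and $\int_s^tq$ are small,
\[
E_r+\frac12\int_r^te\le E_t+\frac18\bar E+\frac18\int_s^te .
\]
Taking $r=s$ bounds $\int_s^te$, and taking the supremum over $r$ then gives $\bar E\le2E_t$. For small $h$, a bounded number of such intervals covers the grid.
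\end{proof}

\subsection{The schemes}
For the rest of Section \ref{sec:approx} assume (P). On the step $[t_i,t_{i+1}]$ define
\begin{equation}\label{eq:scheme}
\cG_r:=\Gamma^\e_{\mu,t_{i+1}}\dot w^\mu_r+\frac1h\big(Y^\e_{t_i,t_{i+1}}+Z^\e_{t_i,t_{i+1}}\big)+\frac12\bar a_i:D^2,\qquad\bar a_i:=\frac1h\big(A^\e_{t_i,t_{i+1}}+C_0\e^\lambda\omega_i\Id\big).
\end{equation}
Our mollifier is not positive, and the viscosity $C_0\e^\lambda\omega_i$ is there to restore positivity. We use two choices of parameters.
\begin{itemize}
\item \emph{Scheme I:} $\omega_i=h+|A_{t_i,t_{i+1}}|_\lambda\lesssim h^{2\alpha}$, and $\e=h$.
\item \emph{Scheme II:} $\omega_i=h$ and $\e^\lambda=h^{\theta-1}$. It is used only when (b$_{\lambda_*}$) holds, where
\begin{equation}\label{eq:lstar}
\lambda_*:=\lambda\,\frac{\theta-\alpha}{\theta-1}\ \ge2\lambda .
\end{equation}
\end{itemize}
In both cases $|A_{t_i,t_{i+1}}-A^\e_{t_i,t_{i+1}}|_0\lesssim\e^\lambda\omega_i$. In Scheme I this is true for every $\e\in(0,1]$. In Scheme II the left-hand side is $O(\e^\lambda h+\e^{\lambda_*}h^{2\alpha})$, and $\e^{\lambda_*}=h^{\theta-\alpha}$. We fix $C_0$ so that $\bar a_i\ge\e^\lambda\Id$.

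Thus $-\partial_ru=\cG_ru$ is uniformly parabolic, with coefficients that are $C_b^\infty$ in space and piecewise constant in time. By classical theory \cite{Kr}, its solution operators $P_{s,t}:u_t\mapsto u_s$ are positive, preserve $C_b^\infty$, depend smoothly on parameters, and satisfy $\partial_tP_{s,t}\phi=P_{s,t}\cG_t\phi$. From now on $h$ is small.

\begin{prop}\label{prop:cons}
For both schemes, and all grid points $s\le t$,
\[
|P_{s,t}f|_0\lesssim|f|_0,\qquad|P_{s,t}f-f-G_{s,t}f|_0\lesssim\tau^\theta|f|_\ell .
\]
\end{prop}
\begin{proof}
The positive functionals $\rho_r(\phi)=P_{s,r}\phi(x)$ satisfy \eqref{eq:rho} with $\cD=0$, $K=\Gamma^\e$ and
\[
H_{s,t}=Y^\e_{s,t}+Z^\e_{s,t}+\tfrac12A^\e_{s,t}:D^2+\tfrac12C_0\e^\lambda\sum_{s\le t_i<t}\omega_i\,\Delta .
\]
In both schemes $\e^\lambda\sum\omega_i\lesssim h^{\theta-1}\tau\le\tau^\theta$, so \eqref{eq:K} follows from \eqref{eq:Q} and \eqref{eq:Y}. Corollary \ref{cor:gron} gives the first bound. Lemma \ref{lem:sew} gives the second with $\cK$ in place of $G$, for smooth $f$ and $\tau\le\tau_*$. For $\tau>\tau_*$ the second bound follows from the first.

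By \eqref{eq:dec} and \eqref{eq:moll}, $|\cK_{s,t}-G_{s,t}|_0\lesssim\tau^\theta+\e^\lambda\tau+\e^{\kappa}\tau^\alpha$, with $\kappa=\lambda$ in Scheme I and $\kappa=\lambda_*$ in Scheme II. This is $O(\tau^\theta)$ because $\tau\ge h$. A general $f\in C_b^\ell$ is reached by mollification.
\end{proof}

\subsection{H\"older estimates}
We use Oleinik's inequality \cite[Lemma 3.2.3]{SV}. If $\bar a$ is a positive semidefinite matrix field with bounded derivatives up to order two, and $X$ is a symmetric matrix, then
\begin{equation}\label{eq:ole}
|\partial_l\bar a(x):X|^2\le C_d\,|\bar a|_2\operatorname{tr}(X\bar a(x)X).
\end{equation}

\begin{prop}\label{prop:holder}
Assume \textup{(V)}. Then Scheme I satisfies $|P_{s,t}g^h|_\lambda\lesssim|g|_\lambda$ for all grid points $s\le t$.
\end{prop}
\begin{proof}
Keep the grid and the $\omega_i$ fixed, and let $\e$ range over $(0,1]$ in \eqref{eq:scheme}. Let $u=u(\e)$ be the solution with $u_t=g^\e$. Put $m=\lfloor\lambda\rfloor+1$, $\varpi_j=\e^{(j-\lambda)_+}$ and
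\[
v:=\Big(\big(\varpi_{|I|}\partial^Iu\big)_{|I|\le m},\ \e^{1-\lambda}\partial_\e u\Big).
\]
By \eqref{eq:moll}, $|v_t|_0\lesssim|g|_\lambda$. We show that the same bound holds for $v_s$, uniformly in $\e$.

\emph{Step 1: the system for $v$.} Let $\cB=\sum_{|J|\le2}f_J\partial^J$. By the Leibniz rule, $\varpi_{|I|}\partial^I(\cB^\e u)$ is a combination of terms $\varpi_j\,\partial^{I'}f_J^\e\,\partial^{I-I'+J}u$, where $j=|I|$ and $k:=|I'|\le j$. If $k\ge|J|$, such a term is a component of $v$ times the coefficient $(\varpi_j/\varpi_{j-k+|J|})\,\partial^{I'}f^\e_J$. As $|J|<\lambda$, the ratio is at most $\e^{(k-\lambda)_+}$. By \eqref{eq:moll}, the $C_b^\kappa$ norm of the coefficient is therefore $O(|\cB|_{\lambda+\kappa})$.

The last component of $v$ solves the equation of $u$ with the source $\e^{1-\lambda}(\partial_\e\cG_r)u$. The coefficients of $\e^{1-\lambda}\partial_\e\cB^\e$ obey the same bound. They multiply derivatives of $u$ of order at most two, which are components of $v$. Collecting all these coefficients gives a matrix field $F(\cB)$, linear in $\cB$, with
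\[
|F(\cB)|_\kappa\lesssim|\cB|_{\lambda+\kappa}\qquad(\kappa\ge0).
\]
Let $\cG^0_r$ be $\cG_r$ without its zero order coefficient, and put $q_r=\omega_i/h$ on the $i$-th step. There
\[
(\partial_r+\cG^0_r)v=-\Big(F(\Gamma_{\mu,t_{i+1}})\dot w^\mu_r+h^{-1}F(Y_{t_i,t_{i+1}})+\hat F_r\Big)v-z .
\]
Here $\hat F_r$ comes from $Z$, $A$ and the viscosity, and $|\hat F_r|_0+|\bar a_i|_2\lesssim q_r$. The vector $z$ contains the terms with $k=1$, $|J|=2$. Its last component is zero, and
\[
z_I=\tfrac12\sum_lI_l\,\partial_l\bar a_i:\varpi_{|I|}D^2\partial^{I-e_l}u .
\]
Let $\mathsf e:=\bar a_i^{\,jk}\langle\partial_jv,\partial_kv\rangle\ge0$. The rows of $\varpi_{|I|}D^2\partial^{I-e_l}u$ are gradients of components of $v$. So \eqref{eq:ole} gives $|z|^2\lesssim q_r\mathsf e$.

\emph{Step 2: the quadratic functional.} Let $P^0$ be the solution operators of $\cG^0$. They are positive and preserve constants. Let $\mathbb V$ be the space of symmetric matrices acting on $v$. Fix $x$ and set
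\[
\rho_r(\phi):=P^0_{s,r}\langle v_r,\phi v_r\rangle(x),\qquad e_r:=P^0_{s,r}\mathsf e_r(x),\qquad\mathbf 1:=\Id .
\]
We have
\[
(\partial_r+\cG^0_r)\langle v,\phi v\rangle=\langle v,(\cG^0_r\phi)v\rangle+2\langle(\partial_r+\cG_r^0)v,\phi v\rangle+\bar a_i^{\,jk}\big(\langle\partial_jv,\phi\,\partial_kv\rangle+2\langle\partial_jv,(\partial_k\phi)v\rangle\big).
\]
For $\cB=f_1\cdot\nabla+f_0$, put $\cH(\cB)\phi:=f_1^\e\cdot\nabla\phi-F(\cB)^\top\phi-\phi F(\cB)$. Then \eqref{eq:rho} holds with $K=\cH(\Gamma)$ and $H=\cH(Y)$, all other terms being placed in $\cD$.

The map $\cH$ is linear and $|\cH(\cB)|_\kappa\lesssim|\cB|_{\lambda+\kappa}$. Hence \eqref{eq:K} follows from (b$_\lambda$) and \eqref{eq:Y}. Step 1 and the Cauchy--Schwarz inequality give
\[
|\cD_r(\phi)|\lesssim(q_rE_r+e_r)|\phi|_2,\qquad\cD_r(\Id)\ge\tfrac12e_r-Cq_rE_r .
\]
By (V), $\int q\lesssim1$. Corollary \ref{cor:gron} now yields $|v_s(x)|^2=E_s\lesssim E_t\lesssim|g|_\lambda^2$.

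\emph{Step 3: conclusion.} Let $|g|_\lambda=1$. For all $\e\in(0,1]$ we have shown
\[
|u_s(\e)|_{\lfloor\lambda\rfloor}\lesssim1,\qquad|u_s(\e)|_m\lesssim\e^{\lambda-m},\qquad|\partial_\e u_s(\e)|_0\lesssim\e^{\lambda-1}.
\]
If $\lambda$ is an integer, we are done. Otherwise let $\e_j=2^jh$, and write $u_s(h)=u_s(\e_k)+\sum_{j<k}f_j$, with $\e_k\in(\frac12,1]$ and $f_j=u_s(\e_j)-u_s(\e_{j+1})$. By interpolation, $|f_j|_{\lfloor\lambda\rfloor}\lesssim\e_j^{\lambda-\lfloor\lambda\rfloor}$ and $|f_j|_m\lesssim\e_j^{\lambda-m}$. To estimate an increment of $D^{\lfloor\lambda\rfloor}u_s(h)$ over a distance $y$, use the first bound when $\e_j\le y$ and the second when $\e_j>y$. The sum is $O(y^{\lambda-\lfloor\lambda\rfloor})$.
\end{proof}

\subsection{Sobolev estimates}
Without (V), inequality \eqref{eq:ole} is of no use, because $\int|\bar a|_2\,dr$ may be unbounded. We replace it by integration by parts. This is linear in $A$, so that $Q$ can be treated as a rough term.

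\begin{prop}\label{prop:sob}
Assume \textup{(b$_{\lambda_*}$)} and let $m>d$ be an integer. For $h\le h_0(m)$, Scheme II satisfies $|P_{s,t}g^\e|_{m-d}\le C_m\,\e^{-m}|g|_0$ for all grid points $s\le t$.
\end{prop}
\begin{proof}
Let $u_r=P_{r,t}g^\e$. Fix $y\in\R^d$ and let $\chi(x)=(1+|x-y|^2)^{-d}$, so that $|D^j\chi|\lesssim\chi$. Put $\varpi(j)=\e^{2\lceil j/2\rceil}\le\e^j$. For symmetric matrix fields $\phi=(\phi^{IJ})_{|I|,|J|\le m}$ and $f=(f^{jk})$, define
\[
\rho_r(\phi)=\sum_{I,J}\varpi(|I|+|J|)\int\phi^{IJ}\partial^Iu_r\,\partial^Ju_r\,\chi,\qquad\mathcal E_r(f,\phi)=\sum_{I,J}\varpi(|I|+|J|)\int\phi^{IJ}f(\nabla\partial^Iu_r,\nabla\partial^Ju_r)\,\chi .
\]
Then $|\rho_r(\phi)|\lesssim E_r|\phi|_0$, where $E_r=\rho_r(\Id)=\sum_I\e^{2|I|}\int|\partial^Iu_r|^2\chi$.

We claim that for every $\cB=\frac12f_2:D^2+f_1\cdot\nabla+f_0$,
\begin{equation}\label{eq:ibp}
-2\sum_{I,J}\varpi(|I|+|J|)\int\phi^{IJ}\partial^I(\cB^\e u)\,\partial^Ju\,\chi=\mathcal E(f_2^\e,\phi)+\rho(\cH(\cB)\phi).
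\end{equation}
Here $\cH(\cB)$ is a differential operator, linear in $\cB$ and of no higher order, and
\begin{equation}\label{eq:Hb}
|\cH(\cB)|_\kappa\lesssim|\cB|_{\kappa+3},\qquad|\rho(\cH(\cB)\phi)|\lesssim|\cB|_2|\phi|_2E .
\end{equation}
Expand the left-hand side of \eqref{eq:ibp} by the Leibniz rule. Let $j=|I|+|J|$, and consider a term in which $k$ derivatives fall on the coefficient $f_p^\e$ of order $p$. The resulting matrices are symmetrized at the end.

\emph{Case $k\ge p$.} The term already has the form $\rho(\cdot)$, with a coefficient $\frac{\varpi(j)}{\varpi(j-k+p)}\partial^kf_p^\e$. The ratio is at most $\e^{(k-p-1)_+}\le\e^{(k-3)_+}$, which gives the first bound in \eqref{eq:Hb}. For the second, use $\varpi(j)\le\e^{k-p}\e^{j-k+p}$ and $\e^{k-p}|\partial^kf^\e_p|_0\lesssim|f_p|_2$.

\emph{Case $k=0$, $p\in\{1,2\}$.} By the symmetry of $\phi$, integration by parts gives $\rho\big(\chi^{-1}\operatorname{div}(f_1^\e\phi\chi)\big)$ for $p=1$. For $p=2$ it gives $\mathcal E(f_2^\e,\phi)-\frac12\rho\big(\chi^{-1}D^2:(f^\e_2\phi\chi)\big)$.

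\emph{Case $k=1$, $p=2$.} The term is $\varpi(j)\int\psi\,\partial^{P}u\,\partial^Ju$, where $\psi$ is a multiple of an entry of $\phi^{IJ}\partial f_2^\e\,\chi$, and $|P|=|I|+1$.

If $j$ is odd, then $\varpi(j+1)=\varpi(j)$. Either $|P|\le m$, and the term has the required form, or $|P|=m+1$ and $|J|<m$, and one integration by parts brings it to that form.

If $j$ is even, we show that $\partial^Pu\,\partial^Ju$ is a divergence. The identity
\[
\partial^Pu\,\partial^Ju+\partial^{P-e_l}u\,\partial^{J+e_l}u=\partial_l\big(\partial^{P-e_l}u\,\partial^Ju\big)
\]
moves one derivative from one factor to the other and changes the sign. Since $|P|+|J|$ is odd, an odd number of moves turns $(P,J)$ into $(J,P)$. As $|P|\ne|J|$, the moves can be ordered so that the orders of both factors stay between $|P|$ and $|J|$. Hence $2\,\partial^Pu\,\partial^Ju$ is a sum of terms $\pm\partial_l(\partial^{I'}u\,\partial^{J'}u)$ with $|I'|+|J'|=j$ and $|I'|,|J'|\le m$. We integrate these by parts.

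In the last two cases at most two derivatives fall on a coefficient and no power of $\e$ is lost. This proves \eqref{eq:ibp} and \eqref{eq:Hb}.

It follows that \eqref{eq:rho} holds with $K=\cH(\Gamma)$, $H=\cH(Y+\frac12Q:D^2)$ and
\[
\cD_r(\phi)=\mathcal E_r(\bar a_i,\phi)+\rho_r\Big(\cH\Big(\frac1h\int_{t_i}^{t_{i+1}}L_{r'}\,dr'+\frac{C_0}2\e^\lambda\Delta\Big)\phi\Big).
\]
Condition \eqref{eq:K} follows from \eqref{eq:Q}, \eqref{eq:Y} and the first bound in \eqref{eq:Hb}, because $\lambda_*\ge3$. Since $\bar a_i\ge0$, we have $|\mathcal E_r(\bar a_i,\phi)|\lesssim|\phi|_0e_r$ with $e_r:=\mathcal E_r(\bar a_i,\Id)$. By the second bound in \eqref{eq:Hb}, Corollary \ref{cor:gron} applies with $q=1$. So $E_s\lesssim E_t\lesssim|g|_0^2$, uniformly in $y$. The Sobolev embedding on the unit ball around $y$ concludes the proof.
\end{proof}

\section{Well-posedness of rough PDEs}\label{sec:main}

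\begin{thm}\label{thm:main}
Let $\bW$ be any $\alpha$-H\"older rough path, $\alpha\in(\frac13,\frac12]$, and let Assumptions \ref{ass} hold.
\begin{enumerate}
\item Assume \textup{(P)}. A regular solution $u$ is determined by its terminal value $g$. It satisfies $|u_s|_0\le C|g|_0$, and $u\ge0$ if $g\ge0$.
\item Assume \textup{(P)} and \textup{(V)}. For every $t\in(0,T]$ and $g\in C_b^\lambda$ there is a regular solution on $[0,t]$ with terminal value $g$, and
\[
\sup_{s\le t}|u_s|_\lambda\le C|g|_\lambda .
\]
Condition \textup{(V)} is automatic if $[\bW]$ has finite variation, or if $\beta$ does not depend on time.
\item Assume \textup{(P)} and \textup{(b$_{\lambda_*}$)}, with $\lambda_*$ as in \eqref{eq:lstar}. For every $t\in(0,T]$ and $g\in C_b^\lambda$ there is a regular solution on $[0,t]$ with terminal value $g$, and $\sup_{s\le t}|u_s|_{\lambda'}\le C_{\lambda'}|g|_\lambda$ for all $\lambda'<\lambda$.
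\item Assume that \textup{(P)} fails. Then there is $t_*\in(0,T]$ such that the terminal values of regular solutions on intervals $[s,t_*]$, $s<t_*$, form a meagre set in $C_b^\lambda$. If the coefficients are smooth, there is a $t_*$ for which they form a meagre set in $C_b^\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Item 1 is Proposition \ref{prop:uniq}. Items 2 and 3 follow from Propositions \ref{prop:exist} and \ref{prop:V}. Item 4 is proved in Section \ref{sec:non}.
\end{proof}

\begin{coroll}\label{cor:iff}
Suppose that $[\bW]$ has finite variation, or that $\beta$ does not depend on time, or that \textup{(b$_{\lambda_*}$)} holds. Then \textup{(P)} holds if and only if, for every $t\in(0,T]$, every $g\in C_b^\lambda$ is the terminal value of a regular solution on $[0,t]$.

For smooth coefficients and any $\bW$, the same equivalence holds with $C_b^\infty$ in place of $C_b^\lambda$, and the solutions are then bounded in $C_b^\infty$.
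\end{coroll}

\begin{rmk}
In \cite[Assumptions 4.4]{BFS} one has $[\bW]=0$, $a=\sigma\sigma^\top$ and $\lambda\le3$. The coefficients $\beta,\gamma$ are controlled in $C_b^\kappa$, with a time exponent $\eta\le\alpha$ satisfying $\alpha+2\eta>1$ and $\alpha+\eta+(\kappa-4)\alpha>1$. Hence $\kappa>2+1/\alpha$, and Assumptions \ref{ass} hold for $\theta$ close to $1$, as do (P) and (V). So items 1 and 2 contain the existence, uniqueness and spatial regularity in \cite[Theorem 4.5]{BFS}. By uniqueness, our solution is then given by the Feynman--Kac formula of that theorem.

As for time regularity, Lemma \ref{lem:time} gives $u\in C^{\theta-2\alpha}([0,t];C_b^2)$. The exponent $\alpha$ stated in \cite{BFS} is not attained in general when $\lambda<3$, as the example $u_s=g(\cdot+W_{s,T})$ shows.
\end{rmk}

\begin{rmk}
We do not know whether (V) can be omitted from item 2. By Proposition \ref{prop:V}, the question only arises if the bracket has infinite variation and the fields $\beta_{\mu,t}$ span an infinite-dimensional space. Item 3 covers that case. Its extra regularity concerns only $\beta$ and $\gamma$, and does not depend on $d$.
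\end{rmk}

\begin{prop}[Uniqueness]\label{prop:uniq}
Assume \textup{(P)}, and let $u$ be a regular solution on $[s,t]$ with $u_t=g$. Then $u_s$ is the uniform limit of $P_{s,t}g$ as $h\to0$, where $P$ is Scheme I on a grid with endpoints $s,t$. In particular item 1 of Theorem \ref{thm:main} holds.
\end{prop}
\begin{proof}
Decreasing $\theta$, we may assume $\|u\|_{(\theta)}<\infty$. By Proposition \ref{prop:cons}, each term in
\[
u_s-P_{s,t}g=\sum_iP_{s,t_i}\big(u_{t_i}-P_{t_i,t_{i+1}}u_{t_{i+1}}\big)
\]
is $O(h^\theta)$ in the supremum norm, and there are $O(1/h)$ terms. The operators $P_{s,t}$ are positive and uniformly bounded.
\end{proof}

\begin{prop}[Existence]\label{prop:exist}
Under the hypotheses of item 2 or item 3 of Theorem \ref{thm:main}, a regular solution with the stated bound exists.
\end{prop}
\begin{proof}
We may assume that the terminal time is $T$. For item 2 use Scheme I and put $\lambda'=\lambda$. For item 3 use Scheme II and fix $\lambda'\in[\ell,\lambda)$. The solution will not depend on $\lambda'$, by uniqueness.

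For large $k$ let $h_k=2^{-k}T$, and let $\e_k$ be the corresponding mollification parameter. For $s\ge0$, let $P^k$ be the scheme on the grid $s+h_k\mathbb N_0$, and let $t_k(s)$ be the first point of this grid in $[T,\infty)$. Put
\[
u^k_s:=P^k_{s,t_k(s)}g^{\e_k},\qquad M_k:=|g|_\lambda+\sup_s|u^k_s|_{\lambda'} .
\]
Then $u^k_s=P^k_{s,r}u^k_r$ for grid points $r\le t_k(s)$.

We compare two consecutive levels. Since $G$ vanishes after time $T$, Proposition \ref{prop:cons} and \eqref{eq:moll} show that $u^{k+1}_s$ differs from $P^{k+1}_{s,t_k(s)}g^{\e_k}$ by $O(h_k^{\theta-1}|g|_\lambda)$. Summing over the steps $[t_i,t_{i+1}]$ of the coarser grid,
\[
P^{k+1}_{s,t_k(s)}g^{\e_k}-u^k_s=\sum_iP^{k+1}_{s,t_i}\big(P^{k+1}_{t_i,t_{i+1}}-P^k_{t_i,t_{i+1}}\big)u^k_{t_{i+1}} .
\]
Both operators in the bracket are approximated by $1+G_{t_i,t_{i+1}}$. So Proposition \ref{prop:cons} gives
\begin{equation}\label{eq:cauchy}
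\sup_s|u^{k+1}_s-u^k_s|_0\lesssim h_k^{\theta-1}M_k .
\end{equation}

Next we show that $M_k\lesssim|g|_\lambda$. For item 2 this is Proposition \ref{prop:holder}. For item 3 we have $h_k^{\theta-1}=\e_k^\lambda$, and interpolating \eqref{eq:cauchy} with Proposition \ref{prop:sob} gives
\[
|u^{k+1}_s-u^k_s|_{\lambda'}\le C_m\,\e_k^{\,\lambda-\lambda'(\lambda+m)/(m-d)}M_k .
\]
The exponent tends to $\lambda-\lambda'>0$ as $m\to\infty$. Fix $m$ for which it is positive. Then $M_{k+1}\le(1+C2^{-\kappa k})M_k$ for some $\kappa>0$ and all $k\ge k_0$, while $M_{k_0}\lesssim|g|_\lambda$ by Proposition \ref{prop:sob}. The bound follows.

By \eqref{eq:cauchy} and interpolation, $u^k_s$ converges in $C_b^2$ to some $u_s$, with $|u_s|_{\lambda'}\lesssim|g|_\lambda$ and $u_T=g$. If $s<t\le T$ are dyadic multiples of $T$, Proposition \ref{prop:cons} gives in the limit $|u^\natural_{s,t}|_0\lesssim\tau^\theta|g|_\lambda$. In particular $u$ is uniformly continuous in time on the dyadic points. Its continuous extension from these points is the required solution.
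\end{proof}

\subsection{Non-existence}\label{sec:non}
Suppose that (P) fails at a point $\bar x$, and write $\bar A_{s,t}=A_{s,t}(\bar x)$. We find short intervals on which a wave of frequency $N$ would be amplified by more than any power of $N$. A bounded solution can then exist only if its terminal value contains very little of that wave.

Call a compact interval \emph{bad} if $\bar A_{0,\cdot}$ is not non-decreasing on it. Put $\varsigma=N^{-2}\log^2N$. Call a triple $(s,t,\xi)$ with $|\xi|=1$ \emph{$(c_1,N)$-admissible} if, for all $r\in[s,t]$,
\begin{equation}\label{eq:adm}
t-s+|\bar A_{r,t}|\le3\varsigma,\qquad\bar A_{r,t}(\xi,\xi)\le N^{-2},\qquad\bar A_{s,t}(\xi,\xi)\le-c_1\varsigma .
\end{equation}
Here $|\cdot|$ is the operator norm.

\begin{lemma}\label{lem:select}
For every bad interval $I$ there is $c_1>0$ with the following property. For all large $N$ there are $s\in I$, $\xi$ and a bad interval $I'\subset I\cap(s,\infty)$ such that $(s,t,\xi)$ is $(c_1,N)$-admissible for every $t\in I'$.
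\end{lemma}
\begin{proof}
Choose $s_0<t_0$ in $I$ and $\xi_0$ with $\bar A_{s_0,t_0}(\xi_0,\xi_0)<0$. For small $\e_0>0$ and $\Theta=\xi_0\otimes\xi_0+\e_0\Id$, the function $\Theta:\bar A_{0,r}+\e_0r$ is smaller at $t_0$ than at $s_0$. Let $t_1>s_0$ be its first minimum point in $[s_0,t_0]$.

For $r\in[s_0,t_1)$, let $\lambda_\pm$ be the norms of the positive and negative parts of $\bar A_{r,t_1}$. Then
\[
\e_0\lambda_+-\lambda_-\operatorname{tr}\Theta\le\Theta:\bar A_{r,t_1}<-\e_0(t_1-r).
\]
Hence $\lambda_-\ge2c_1(|\bar A_{r,t_1}|+t_1-r)$, with $c_1>0$ independent of $r$.

For large $N$, let $s$ be the last time before $t_1$ with $|\bar A_{s,t_1}|+t_1-s=\varsigma$. There is a unit vector $\xi$ with $\bar A_{s,t_1}(\xi,\xi)\le-2c_1\varsigma$, and $|\bar A_{r,t}|\le2\varsigma$ for all $r\le t$ in $[s,t_1]$. Let $t_2>s$ be the first minimum point of $\bar A_{0,\cdot}(\xi,\xi)$ in $[s,t_1]$. Then $\bar A_{s,t_2}(\xi,\xi)\le-2c_1\varsigma$, and $\bar A_{r,t_2}(\xi,\xi)<0$ for $r\in[s,t_2)$. So every interval $I'=[t',t_2]$ with $s<t'<t_2$ is bad. By continuity, \eqref{eq:adm} holds for all $t\in I'$ if $t'$ is close to $t_2$.
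\end{proof}

Let $\Omega$ be the open ball of radius $\log^{-2}N$ around $\xi$. Fix $\varphi_0\in C_c^\infty(B_1(0))$ with $\varphi_0(0)=1$, and let $\varphi_N(\zeta)=\varphi_0((\zeta-\xi)\log^2N)$. With $\langle f,\psi\rangle=\int f\psi$, define
\[
\Lambda_{N,\xi}(g):=\Big\langle g,\ N^d\int e^{iN\zeta\cdot(\,\cdot\,-\bar x)}\varphi_N(\zeta)\,d\zeta\Big\rangle,\qquad c_0:=\frac{2\alpha+\eta-1}\alpha\in(0,1].
\]

\begin{prop}\label{prop:packet}
Let $c_1,U>0$ and $\vartheta\in(1,\theta]$. The following holds for all large $N$. If $(s_0,t_0,\xi)$ is $(c_1,N)$-admissible and $u$ is a regular solution on $[s_0,t_0]$ with $\|u\|_{(\vartheta)}\le U$, then
\[
|\Lambda_{N,\xi}(u_{t_0})|\le N^{-\lambda-c_0/2}.
\]
\end{prop}
\begin{proof}
Write $X\lessapprox Y$ for $X\le C(\log N)^CY$. The constant may depend on $c_1,U,\vartheta$ and on the index $j$ below, but not on $N$, $u$ or the triple.

\emph{Step 1: frozen coefficients.} Put $\tau_0=N^{-1/\alpha}$ and $\varkappa=\tau_0^\eta\ge1/N$. Divide $[s_0,t_0]$ into $n_0\lessapprox N^{1/\alpha-2}$ equal steps $[r_{i-1},r_i]$ of length $h\le\tau_0$. Then
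\begin{equation}\label{eq:small}
n_0\varkappa\lessapprox N^{-c_0}.
\end{equation}
Starting from $x_{t_0}=\bar x$ and $B_{t_0}=0$, define backwards, for $r\in[r_{i-1},r_i]$,
\[
x_r=x_{r_i}-\beta_{\mu,r_i}(x_{r_i})W^\mu_{r,r_i},\qquad B_r=B_{r_i}+A_{r,r_i}(x_{r_i}).
\]
Let $k<i$, $\tau=r_i-r_k$ and $D=\max_{k\le l\le i}|x_{r_l}-x_{r_i}|$. Comparing each $\beta_{r_l}(x_{r_l})$ with $\beta_{r_i}(x_{r_i})$ gives
\[
D\lesssim\tau^\alpha+(i-k)h^\alpha(D+\tau^\eta)\le\tau^\alpha+n_0\varkappa(D+\tau^\alpha),
\]
so $D\lesssim\tau^\alpha$ by \eqref{eq:small}. Since $|A_{s,t}|_1\lesssim\tau^{2\alpha}$ and $3\alpha>1$, Young's estimate for Riemann sums gives $|B_r-\bar A_{r,t_0}|\lesssim\varsigma^{3\alpha}=o(N^{-2})$. By \eqref{eq:adm}, for $\zeta\in\Omega$,
\begin{equation}\label{eq:B}
N^2|B_r|\lesssim\log^2N,\qquad N^2B_r(\zeta,\zeta)\le C,\qquad N^2B_{s_0}(\zeta,\zeta)\le C-c_1\log^2N .
\end{equation}
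For $\varphi\in C_c^\infty(\Omega)$, introduce the wave packets
\[
\psi_r^\varphi(x):=N^d\int e^{iN\zeta\cdot(x-x_r)+\frac12N^2B_r(\zeta,\zeta)}\varphi(\zeta)\,d\zeta .
\]
If $|\varphi|_j\le1$ and $0\le\kappa<j-d$, integration by parts in $\zeta$ and \eqref{eq:B} give
\begin{equation}\label{eq:L1}
\int|x-x_r|^\kappa|\psi_r^\varphi|\,dx\lessapprox N^{-\kappa},\qquad\|\psi^\varphi_{s_0}\|_{L^1}\lessapprox e^{-\frac12c_1\log^2N}.
\end{equation}

\emph{Step 2: calculus on one step.} Fix a step, and let $s\le r\le t$ lie in it. Write $x_*=x_{r_i}$, $\beta_*=\beta_{r_i}(x_*)$ and $\sigma=\tau/\tau_0\le1$, so that $\tau^\alpha=\sigma^\alpha/N$. Define
\begin{gather*}
\bar G^1_{s,t}=\beta_*W_{s,t}\cdot\nabla,\qquad\bar G^2_{s,t}=\tfrac12(\bar G^1_{s,t})^2+\tfrac12A_{s,t}(x_*):D^2,\qquad\Delta^k=G^k-\bar G^k,\\
\|f\|_j=\sup\big\{|\langle f,\psi^\varphi_{r_i}\rangle|:\varphi\in C_c^\infty(\Omega),\ |\varphi|_j\le1\big\}.
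\end{gather*}
In this proof $\Delta=\Delta^1+\Delta^2$ and $\bar G=\bar G^1+\bar G^2$. We have $\psi_t^\varphi=\psi_s^{\mathsf m\varphi}$, where
\[
\mathsf m(\zeta)=\exp\big(-iN\zeta\cdot\beta_*W_{s,t}-\tfrac12N^2A_{s,t}(x_*)(\zeta,\zeta)\big).
\]
The two terms in the exponent are $O(\sigma^\alpha)$ and $O(\sigma^{2\alpha})$ in every $C^j(\Omega)$. So replacing $r_i$ by another time of the step changes $\|\cdot\|_j$ by a bounded factor. Expanding $\mathsf m$, we get for $|\varphi|_j\le1$ and $k=0,1,2$
\begin{equation}\label{eq:frozen}
\Big|\langle f,\psi_t^\varphi\rangle-\Big\langle f+\sum_{1\le l\le k}\bar G^l_{s,t}f,\psi_s^\varphi\Big\rangle\Big|\lesssim\sigma^{(k+1)\alpha}\|f\|_j .
\end{equation}

Differentiating $\psi^\varphi_{r_i}$ in $x_l$ multiplies $\varphi$ by $iN\zeta_l$. Multiplying $\psi^\varphi_{r_i}$ by $(x-x_*)_l$ replaces $\varphi$ by $iN^{-1}(\partial_l+N^2(B_{r_i}\zeta)_l)\varphi$. Neither operation enlarges the support of $\varphi$. Let $m=\lceil\lambda\rceil$ and $j\ge m+d+1$. Expand a function $F\in C_b^\lambda$ around $x_*$, and bound the Taylor remainder by \eqref{eq:L1}. For $|I|\le2$ this gives
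\[
\|F\partial^If\|_j\lessapprox N^{|I|}\big(|F(x_*)|+N^{-1}|F|_\lambda\big)\|f\|_{j-m}+N^{-\lambda}|F|_\lambda|\partial^If|_0 .
\]
By \eqref{eq:Q} and $|\beta_t(x_*)-\beta_*|\lesssim\varkappa$, the coefficient of order $k$ of $\Delta^k_{s,t}$ is $O(\varkappa\tau^{k\alpha})$ at $x_*$. Using also \eqref{eq:defect}, we obtain for $k=1,2$
\begin{equation}\label{eq:ops}
\begin{aligned}
\|G^k_{s,t}f\|_j&\lessapprox\sigma^{k\alpha}\big(\|f\|_{j-m}+N^{-\lambda-1}|f|_k\big),\\
\|\Delta^k_{s,t}f\|_j&\lessapprox\sigma^{k\alpha}\big(\varkappa\|f\|_{j-m}+N^{-\lambda-1}|f|_k\big),\\
\|\mathsf D_{s,r,t}f\|_j&\lessapprox\sigma^{\theta}\big(\varkappa\|f\|_{j-m}+N^{-\lambda-1}|f|_2\big).
\end{aligned}
\end{equation}

\emph{Step 3: the error on one step.} Let $X_j$ be the supremum of $\|u_s\|_j+\|u_t\|_j+\sigma^{-\vartheta}\|u^\natural_{s,t}\|_j$ over all steps and all $s<t$ in a step. By \eqref{eq:L1}, $X_{d+1}\lessapprox1$. Let $j\ge2m+d+1$, and put $V:=X_{j-2m}+N^{-\lambda}$. By \eqref{eq:ops},
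\[
\|u^\flat_{s,t}\|_{j-m}\lessapprox\sigma^\alpha V,\qquad\|u^\sharp_{s,t}\|_{j-m}\lessapprox\sigma^{2\alpha}V.
\]
Fix $\varphi$ with $|\varphi|_j\le1$ and drop it from the notation. Put
\[
\Xi_{s,t}=\langle\Delta_{s,t}u_t,\psi_s\rangle,\qquad\mathsf R_{s,t}=\langle u_s,\psi_s\rangle-\langle u_t,\psi_t\rangle-\Xi_{s,t}.
\]
Then $|\Xi_{s,t}|\lessapprox\varkappa V$, and
\begin{equation}\label{eq:R}
\mathsf R_{s,t}=\langle u^\natural_{s,t},\psi_s\rangle+\big[\langle u_t+\bar G_{s,t}u_t,\psi_s\rangle-\langle u_t,\psi_t\rangle\big].
\end{equation}
By \eqref{eq:frozen}, $\mathsf R_{s,t}=o(\tau)$ uniformly as $\tau\to0$.

Since $\delta\bar G_{s,r,t}=\bar G^1_{s,r}\bar G^1_{r,t}$, we have $\delta\Delta_{s,r,t}=\mathsf D_{s,r,t}+\Delta^1_{s,r}G^1_{r,t}+\bar G^1_{s,r}\Delta^1_{r,t}$. Therefore
\begin{align*}
\delta\Xi_{s,r,t}={}&\big\langle\mathsf D_{s,r,t}u_t-\Delta^1_{s,r}u^\sharp_{r,t}-\Delta^2_{s,r}u^\flat_{r,t},\psi_s\big\rangle\\
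&-\big[\langle\Delta^1_{r,t}u_t,\psi_r\rangle-\langle(1+\bar G^1_{s,r})\Delta^1_{r,t}u_t,\psi_s\rangle\big]-\langle\Delta^2_{r,t}u_t,\psi_r-\psi_s\rangle .
\end{align*}
Estimate the first line by \eqref{eq:ops} and Lemma \ref{lem:time}, and the second by \eqref{eq:frozen} and \eqref{eq:ops}. As $\vartheta\le\theta<3\alpha$ and $1/N\le\varkappa$, every term is $\lessapprox\sigma^\vartheta\varkappa V$. Now $\delta\mathsf R=-\delta\Xi$ and $\vartheta>1$, so repeated bisection of $[s,t]$ gives
\begin{equation}\label{eq:Rb}
|\mathsf R_{s,t}|\lessapprox\sigma^\vartheta\varkappa V .
\end{equation}

\emph{Step 4: iteration.} Sum the increments of $\langle u_r,\psi_r\rangle$ over the steps, starting from $s_0$. By \eqref{eq:L1} the initial value is smaller than every power of $1/N$. So \eqref{eq:Rb} and \eqref{eq:small} give $\|u_r\|_j\lessapprox N^{-c_0}V$ for all $r$. Then \eqref{eq:R}, \eqref{eq:frozen} and \eqref{eq:Rb} give the same bound for $\sigma^{-\vartheta}\|u^\natural_{s,t}\|_j$. We have shown that
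\[
X_j\lessapprox N^{-c_0}\big(X_{j-2m}+N^{-\lambda}\big).
\]
Starting from $X_{d+1}\lessapprox1$, finitely many iterations produce an index $j$ with $X_j\lessapprox N^{-\lambda-c_0}$. Finally, $\Lambda_{N,\xi}(u_{t_0})=\langle u_{t_0},\psi^{\varphi_N}_{t_0}\rangle$ and $|\varphi_N|_j\lessapprox1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, item 4]
Let $I_0=[0,T]$ and $\vartheta_k=1+(\theta-1)/k$. Given the bad interval $I_{k-1}$, take $c_1$ from Lemma \ref{lem:select}. Choose $N_k\ge k$ so large that this lemma applies, and that Proposition \ref{prop:packet} applies with $U=k$ and $\vartheta=\vartheta_k$. The lemma provides $s_k$, $\xi_k$ and a bad interval $I_k\subset I_{k-1}$. Let $t_*\in\bigcap_kI_k$. Every triple $(s_k,t_*,\xi_k)$ is admissible, and $s_k\to t_*$.

Let $g$ be the terminal value of a regular solution $u$ on some interval $[s,t_*]$. For all large $k$ we have $s_k\ge s$ and $\|u\|_{(\vartheta_k)}\le k$. Hence the functionals $\Lambda_k:=N_k^{\lambda+c_0/2}\Lambda_{N_k,\xi_k}$ are bounded at $g$.

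On the other hand, $g_k(x)=\cos(N_k\xi_k\cdot(x-\bar x))$ satisfies $\Lambda_{N_k,\xi_k}(g_k)=\frac12(2\pi)^d$ and $|g_k|_\kappa\lesssim N_k^\kappa$ for every $\kappa$. So $(\Lambda_k)$ is not equicontinuous on $C_b^\lambda$. By the Banach--Steinhaus theorem, the set on which it is pointwise bounded is meagre.

If the coefficients are smooth, run the same construction with $\lambda+k$ in place of $\lambda$ at stage $k$. The functionals $N_k^{k}\Lambda_{N_k,\xi_k}$ are then bounded at every such $g$. They are not equicontinuous on the Fr\'echet space $C_b^\infty$, and the Banach--Steinhaus theorem applies again.
\end{proof}

\end{document}
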